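\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\ad}{\mathsf{AD}}
\newcommand{\zf}{\mathsf{ZF}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\dc}{\mathsf{DC}}
\newcommand{\ccd}{\mathsf{CCD}}
\newcommand{\PI}{\boldsymbol\Pi}
\newcommand{\SIGMA}{\boldsymbol\Sigma}
\newcommand{\conc}{{}^\frown}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\Col}{Col}

\begin{document}

\title{Continuously coded games and non-tame mice}
\author{Claude}
\date{Autonomous unpublished manuscript}

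\begin{abstract}
We prove that the determinacy of games of continuously coded length implies that every real belongs to an iterable non-tame mouse. Such a mouse has a Woodin cardinal $\delta$, and its top extender witnesses that some $\kappa<\delta$ is $(\delta+1)$-strong. Neeman's proof of determinacy starts from the same configuration, with the extender an element of a proper class model.

We first show that scales propagate through games in which the label of a round is revealed only during that round. We then show that tame mice can be compared within such a game.
\end{abstract}

\maketitle

\section{Introduction}

We are interested in the strength of determinacy for games whose length is countable but depends on the play. Write $\bR$ for $\omega^\omega$. Given a partial function $\ell\colon\bR\to\omega$ and a set $C$ of countable sequences of reals, the game $G(\ell,C)$ proceeds in rounds. In round $\xi$ the players take turns choosing the digits of a real $y_\xi$:
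\[
\begin{array}{c|cccccccc}
\mathrm{I} & y_0(0) & & y_0(2) & \cdots & y_\xi(0) & & y_\xi(2) & \cdots\\ \hline
\mathrm{II} & & y_0(1) & & \cdots & & y_\xi(1) & & \cdots
\end{array}
\]
We call $\ell(y_\xi)$ the \emph{label} of the round. The game stops after the first round $\theta$ whose label is undefined or has been used before. Player I wins if $(y_\xi:\xi\le\theta)\in C$. The run is countable and has a canonical real \emph{code}, which records the order of the labels, the real played under each label, and $y_\theta$. These are the games \emph{of continuously coded length} of Neeman \cite[Chapter 3]{Ne04}, which go back to Steel \cite{St88}. We consider the following hypothesis.
\begin{quote}
$\ccd$: The game $G(\ell,C)$ is determined whenever the fibres of $\ell$ are $\SIGMA^0_2$ and $C$ is $\PI^1_1$ in the codes.
\end{quote}

Neeman proved that these games are determined, even for ${<}\omega^2$-$\PI^1_1$ payoff. He assumed an iterable proper class model $M$, containing the relevant real parameters, with a Woodin cardinal $\delta$ and a $(\delta+1)$-strong cardinal $\kappa<\delta$, such that $V^M_{\delta+1}$ is countable. M\"uller \cite[Conjecture 1]{Mu23} conjectured that, conversely, this determinacy yields a model of $\zfc$ with such cardinals $\kappa$ and $\delta$. We prove the following.

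\begin{theorem}\label{thm:main}
Suppose that $\ccd$ holds and let $x\in\bR$. Then there is a countable, $\omega_1$-iterable, active $x$-premouse $M$ with top extender $E$ and an ordinal $\delta>\crit(E)$ such that $\delta$ is Woodin in $M$ and $V^M_{\delta+1}\subseteq\Ult(M,E)$. In particular, $M$ is not tame.
\end{theorem}

This falls short of the conjecture in one respect. The mouse $M$ satisfies $\zfc$ only without the Power Set Axiom, and $E$ is an amenable predicate of $M$ rather than an element. We do not know whether the conjecture holds as stated. In a model of full $\zfc$ we obtain the following.

\begin{corollary}\label{cor:zfc}
Suppose that $\ccd$ holds. Then every real belongs to a proper class model of $\zfc$ with a Woodin cardinal $\delta$ and a ${<}\delta$-strong cardinal $\kappa<\delta$ which is a limit of Woodin cardinals.
\end{corollary}

The proof has two parts. In the first, we show that $\ccd$ produces a large pointclass all of whose members are Suslin and co-Suslin in models of $\ad^+$. In the second, we show that a set in this pointclass identifies the iterable tame $Q$-structures. A backgrounded construction in a model capturing that set must then reach a non-tame level.

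\medskip
\noindent\textbf{Background.} For games of fixed countable length, Neeman's determinacy theorems \cite[Chapter 2]{Ne04} are known to be optimal. This is due to Trang and Woodin \cite{Tr13} in the additively indecomposable case, and to Aguilera and M\"uller \cite{AM20} and Aguilera and Gappo in the remaining cases; see \cite[Section 1]{GM26}. The paper \cite{AM20}, which obtains $\omega+n$ Woodin cardinals from $\PI^1_{n+1}$ games of length $\omega^2$, is our starting point. As there, one player describes a premouse and is held responsible for its iterability.

Gappo and M\"uller \cite{GM26} recently proved the first equivalence for games of variable length. Their diagonal games correspond to a sharp for a limit $\lambda$ of Woodin cardinals with $\lambda$ Woodin cardinals below it. They point out that the converses to Neeman's theorems on games of variable length are open. Results of Neeman and Steel (see \cite{Ne99} and the discussion in \cite{Mu23}) show that Neeman's hypothesis for continuously coded games cannot be weakened by much. The idea that comparisons of small mice can be continuously coded is theirs. Theorem \ref{thm:main} derives the mice from the determinacy hypothesis.

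\medskip
\noindent\textbf{Further results.} Call $\ell$ \emph{open} if its fibres are open. For $A\subseteq\bR^2$, let $A_x$ be the set of runs whose code $z$ satisfies $(x,z)\in A$, and put
\[\Game_\ell A=\{x:\text{Player I has a winning strategy in }G(\ell,A_x)\}.\]
Let $\Lambda$ be the least pointclass which contains the Borel sets and is closed under complements, countable unions, continuous preimages, and $\Game_\ell$ for all open $\ell$. A \emph{$\Lambda$-scale} is a scale whose prewellorders belong to $\Lambda$.

\begin{theorem}\label{thm:scales}
Suppose that $\ccd$ holds and let $A\in\Lambda$. Then $A$ has a $\Lambda$-scale, $L(A,\bR)\models\ad^+$, and every set of reals in $L(A,\bR)$ belongs to $\Lambda$.
\end{theorem}

Our norms come from games on two boards, following Moschovakis \cite{Mo09}, Martin \cite{Ma83}, and Steel \cite{St88,St08a}. In particular, Steel proved scale propagation theorems for continuously coded games and for open games of length $\omega_1$. We give a separate proof, since our labels are not known at the start of a round and all auxiliary games have to be covered by $\ccd$.

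\medskip
\noindent\textbf{Outline.} Section \ref{sec:prelim} collects the results we quote. In Section \ref{sec:ad} we obtain models of $\ad$, and in Section \ref{sec:scales} we prove Theorem \ref{thm:scales}. Section \ref{sec:comparison} describes the comparison game. Theorem \ref{thm:main} and Corollary \ref{cor:zfc} are proved in Section \ref{sec:nontame}.

\section{Preliminaries}\label{sec:prelim}

We work in $\zfc$. Premice are Mitchell--Steel premice over a real, as in \cite{MS94,SSZ02,St10}. We write $M|\gamma$ for the level of $M$ of height $\gamma$ and $M||\gamma$ for its passive version. The index and the natural length of an extender $E$ are $\lh(E)$ and $\nu(E)$. Two premice are \emph{lined up} if one is an initial segment of the other.

Let $X\subseteq\delta$. We say that $\mu<\delta$ is \emph{$X$-strong in $M|\delta$} if for each $\lambda<\delta$ there is a total extender on the sequence of $M|\delta$, with critical point $\mu$ and strength at least $\lambda$, whose embedding $i$ satisfies $i(X\cap\mu)\cap\lambda=X\cap\lambda$. If there is no such $\mu$, then $X$ is a \emph{counterexample} at $\delta$. We say that $\delta\in M$ is \emph{Woodin in $M$} if $M$ contains no counterexample. The \emph{$Q$-structure} $Q(M,\delta)$ is the longest initial segment of $M$ in which $\delta$ is Woodin, or $M|\delta$ if there is none.

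A premouse $M$ is \emph{tame} if there are no $E$ on its sequence (including the top extender) and $\delta$ such that $\crit(E)\le\delta<\lh(E)$ and $\delta$ is Woodin in $M||\lh(E)$. Iterates of tame premice are tame.

A \emph{comparison} of $M$ and $N$ is a pair $(\cT,\cU)$ of padded normal trees obtained by iterating least disagreements, with well-founded models $M_\xi$ and $N_\xi$. A well-founded branch is understood to drop only finitely often. For a limit stage $\lambda$, let $\delta(\lambda)$ be the supremum of the indices used before $\lambda$, and let $W(\lambda)$ be the common part model, which has height $\delta(\lambda)$. The following facts come from the proofs of Theorem 3.11, Corollary 3.12, and Theorem 6.10 in \cite{St10}. None of them requires iterability.

\begin{lemma}\label{lem:facts}
Let $(\cT,\cU)$ be a comparison of countable premice $M$ and $N$.
\begin{enumerate}
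\item If $E$ is used in $\cT$ and $F$ is used in $\cU$, then they are incompatible: they cannot measure the same sets and agree below $\min\{\nu(E),\nu(F)\}$.
\item If $z$ is a real coding $M$ and $N$, then the comparison has length at most $\omega_1^{L[z,\cT,\cU]}$, and its models are countable in $L[z,\cT,\cU]$.
\item Suppose that $M$ and $N$ are sound, agree up to $\eta$, and project to at most $\eta$, and that all critical points used exceed $\eta$. If $M_\xi$ and $N_\xi$ are lined up for some $\xi$, then so are $M$ and $N$.
\item Suppose that the length $\lambda$ is a limit. If the models along two cofinal well-founded branches of one tree have the same $Q$-structure at $\delta(\lambda)$, and it is a proper initial segment of both, then the branches are equal.
\end{enumerate}
\end{lemma}

Item (2) is the usual termination argument, carried out in $L[z,\cT,\cU]$. We need three further results. For the first, see \cite{CK11,La23}; for the second, see \cite[Section 10]{St08b} or \cite[Section 3]{StW16}.

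\begin{theorem}[Woodin]\label{thm:adplus}
Let $\mathcal M\subseteq\mathcal M'$ be inner models of $\zf+\dc+\ad$ containing all reals. If every set of reals in $\mathcal M$ is Suslin in $\mathcal M'$, then $\mathcal M\models\ad^+$.
\end{theorem}

\begin{theorem}[Woodin]\label{thm:capture}
Assume $\ad^+$. Let $S$ be Suslin and co-Suslin and let $x\in\bR$. There is a countable transitive $N\models\zfc$ with $x\in N$, a Woodin cardinal $\delta$ of $N$, and trees $T_0,T_1\in N$ such that:
\begin{enumerate}
\item $N$ has an $\omega_1$-iteration strategy for trees based on $V_\delta^N$;
\item for every $N$-generic $g\subseteq\Col(\omega,\delta)$, the trees $T_0$ and $T_1$ project in $N[g]$ to $S\cap N[g]$ and its complement.
\end{enumerate}
\end{theorem}

\begin{theorem}[Mitchell--Steel {\cite[Sections 11 and 12]{MS94}}]\label{thm:ms}
Let $N$, $\delta$, and $x$ be as in Theorem \ref{thm:capture}. The fully backgrounded construction over $x$ in $V_\delta^N$ converges to a premouse $P$ of height $\delta$. The strategy for $N$ induces $\omega_1$-iteration strategies for the initial segments of $P$. If $X\subseteq\delta$ belongs to $N$ and all its proper initial segments belong to $P$, then some $\mu<\delta$ is $X$-strong in $P$.
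\end{theorem}

The last assertion is what the proof of \cite[Theorem 11.3]{MS94} shows.

\section{Models of the Axiom of Determinacy}\label{sec:ad}

From now on we assume $\ccd$.

\begin{lemma}\label{lem:det}
If $\ell$ is open and $A\in\Lambda$, then every game $G(\ell,A_x)$ is determined.
\end{lemma}

\begin{proof}
Let $\Lambda^*$ consist of the sets $\Game_{\ell'}C$, where $\ell'$ is total with $\SIGMA^0_2$ fibres and $C$ is Borel. The games defining these sets are determined by $\ccd$. Clearly $\Lambda^*$ contains the Borel sets and is closed under continuous preimages. It is closed under complements, since we can exchange the roles of the players by inserting a dummy move in each round. For countable unions, let Player I begin each round with the index of the game he wishes to play, and let him lose if he ever changes it.

Now let $\ell$ be open and $A=\Game_{\ell'}C\in\Lambda^*$. Consider the concatenated game in which the players first produce a run of $G(\ell,A_x)$, with code $z$, and then play $G(\ell',C_{(x,z)})$. In each round, Player I must also say to which of the two games the round belongs, and play the characteristic function of the set $D$ of $\ell$-labels used so far. He loses if he ever reports falsely.

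Give a round $y$ of the first game the label $3n+1$ if $\ell(y)=n\notin D$, and the label $0$ otherwise. Give a round $y$ of the second game the label $3\ell'(y)+2$. This is a total function of the current round with $\SIGMA^0_2$ fibres. If Player I reports correctly, the concatenation stops exactly when the second game does. The winner is a Borel function of $x$ and the code of the run. So the concatenation is determined, and its winner has a winning strategy in $G(\ell,A_x)$. Hence that game is determined and $\Game_\ell A\in\Lambda^*$. It follows that $\Lambda\subseteq\Lambda^*$.
\end{proof}

Taking $\ell$ empty, we see that all sets in $\Lambda$ are determined and that $\Lambda$ is closed under real quantifiers, hence under Borel preimages. In particular, every real has a sharp. Lemma \ref{lem:det} also covers games of length $\omega^2$, since Player I can be required to label the rounds $0,1,2,\dots$ and then to repeat a label.

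\begin{lemma}\label{lem:sharp}
If $A\in\Lambda$, then $(A,\bR)^\sharp$ exists and belongs to $\Lambda$. Hence every set of reals in $L(A,\bR)$ belongs to $\Lambda$, and $L(A,\bR)\models\ad$.
\end{lemma}

\begin{proof}
We use Solovay's game for the club filter \cite{So78}. Let $\varphi$ be a sentence in the language of the sharp, with constants for reals. In $\omega$ rounds, the two players produce a countable set $\sigma$ of reals. Player I wins if $\varphi\in(A\cap\sigma,\sigma)^\sharp$. This game has payoff in $\Lambda$, uniformly in $\varphi$. The loser can enumerate any $\sigma$ which is closed under the winner's strategy. So Player I wins if the condition holds for club many $\sigma$, and otherwise it fails for club many $\sigma$.

Let $Z\in\Lambda$ be the set of $\varphi$ for which Player I wins. By normality of the club filter, the restriction of $Z$ to $\sigma$ is $(A\cap\sigma,\sigma)^\sharp$ for club many $\sigma$. Choose a countable elementary substructure of a large $V_\theta$ which contains $A$ and $Z$ and whose set of reals is such a $\sigma$. Being the sharp is downward absolute, so the transitive collapse sees that the image of $Z$ is the sharp. By elementarity, $Z=(A,\bR)^\sharp$. Every set of reals in $L(A,\bR)$ is a continuous preimage of $Z$.
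\end{proof}

\section{Scales}\label{sec:scales}

\subsection{Question games}

We first bring games with open labels into a normal form. A \emph{position} $p$ consists of a real parameter $x$, a well-order of a set $D_p\subseteq\omega$, and a function $a_p\colon D_p\to\omega$. We identify positions with reals in the natural way. For $n\notin D_p$, the position $p\conc(n,a)$ puts $n$ on top with value $a$.

Let $B$ be a set of pairs $(p,o)$, where $p$ is a position and $o\in\bR$. The \emph{question game} for $B$ is played between a respondent R and a questioner Q. A round at position $p$ has $\omega$ steps. At step $m$, R plays $o(m)$ and then Q may \emph{name} a natural number. He may do so at most once per round. If he names some $n\notin D_p$, the next position is $p\conc(n,o(n))$. Otherwise the game ends. At limits we take unions. R wins if $(p,o)\in B$ in every round.

Let $W_B$ be the set of positions from which R has a winning strategy. If $B\in\Lambda$, then $W_B\in\Lambda$, as the names serve as open labels. We identify a real $x$ with the empty position with parameter $x$. Call a round $(p,o)$ \emph{good} if $(p,o)\in B$ and $p\conc(n,o(n))\in W_B$ for all $n\notin D_p$.

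\begin{lemma}\label{lem:good}
From any position in $W_B$, R has a strategy which makes every round good, and in which his real in each round depends only on the earlier rounds.
\end{lemma}

\begin{proof}
R maintains a fictitious play by a winning strategy $\tau$ with the same positions. In each round he plays the real $o$ which $\tau$ would play against a silent Q. Then $(p,o)\in B$. If Q names $n$, R continues the fictitious play in which $n$ is named at step $n$. This is possible for every $n\notin D_p$, so the round is good.
\end{proof}

\begin{lemma}\label{lem:reduction}
Let $\ell$ be open and suppose that $A$ and its complement have $\Lambda$-scales. For each player $P\in\{\mathrm I,\mathrm{II}\}$ there is a set $B$ with a $\Lambda$-scale such that, for all $x$, $P$ has a winning strategy in $G(\ell,A_x)$ if and only if $x\in W_B$.
\end{lemma}

\begin{proof}
Say that a finite sequence $s$ of even length \emph{secures} $m$ if $\ell(y)=m$ for all $y\supseteq s$. Consider a partial run consisting of complete rounds with distinct labels, possibly followed by a finite sequence securing a new label. Its \emph{trace} is the position which lists, round by round and in increasing order of length, the numbers $\langle m,s\rangle$ such that $s$ is an initial segment of the round securing $m$. All values in a trace are $1$. Being a trace is a Borel property of positions, and initial segments of traces are traces.

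Put $(p,o)\in B$ if $p$ is not a trace, or else there is a strategy $\sigma$ for $P$ for the rest of the current round such that:
\begin{enumerate}
\item for all $m$ and all $s$ of even length, $o(\langle m,s\rangle)=1$ if and only if $s$ continues the current round according to $\sigma$;
\item if $p$ has no unfinished round, then $P$ wins every run that ends with a next round played according to $\sigma$.
\end{enumerate}
The set $B$ has a $\Lambda$-scale, by the usual closure properties of scales under real quantifiers \cite[Section 6C]{Mo09}.

If $P$ has a winning strategy, R wins by describing it in each round: every trace that is reached is the trace of a partial run by that strategy.

Conversely, let R follow a strategy as in Lemma \ref{lem:good}. At the start of a round, $P$ follows the strategy $\sigma$ described by R. If no new label is ever secured, he wins by (2). Once a sequence $s$ secures a new label $m$, he lets Q name $\langle m,s\rangle$, follows R's next strategy for two more digits, lets Q name the resulting sequence, and so on. All positions reached are traces, so this is a winning strategy for $P$.
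\end{proof}

\subsection{The norms}

Fix $B$ with a $\Lambda$-scale. Adding the digits of $(p,o)$ as further norms, we obtain norms $\phi_d$, $d<\omega$, on $B$ with the following property: a sequence in $B$ along which every $\phi_d$ is eventually constant converges to a point of $B$.

A \emph{record} $h$ is a position $p$ together with reals $o_n$, $n\in D_p$, such that $o_n(n)=a_p(n)$. It describes a sequence of rounds from the empty position. We write $h\conc(n,o)$ for its extension by a round with real $o$ and name $n$. A record is \emph{good} if its rounds are good and its position is in $W_B$.

A \emph{run} is a record followed by a last round. In a run, the round which adds $n$ has \emph{tag} $n+1$, and the last round has tag $0$. If the tag $t$ occurs, then $h^t$ and $p^t$ denote the record and the position before that round, and $o^t$ denotes its real.

We define norms $\psi_j$ on good records by recursion on $j$. List the following functions of a run as $c_0,c_1,\dots$, for all $t,d,n<\omega$:
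\begin{enumerate}
\item[(a)] the order type of $p^t$, which we call the \emph{time} of $t$;
\item[(b)] $\phi_d(p^t,o^t)$;
\item[(c)] $\psi_d(h^t\conc(n,o^t))$.
\end{enumerate}
Arrange the list so that the $t$ and $d$ occurring in $c_i$ are at most $i$. Undefined values count as $-1$. Put
\[v_j(r)=(c_0(r),\dots,c_{j-1}(r))\]
if all rounds of $r$ are good, and $v_j(r)=\infty$ otherwise. Tuples are ordered lexicographically, with $\infty$ on top. Note that $v_j$ uses $\psi_d$ only for $d<j$.

For good records $h$ and $h'$, the game $H_j(h,h')$ is played by F and S on two boards. The question game continues from $h$ on the left board and from $h'$ on the right board. Each step of a round has four moves:
\begin{enumerate}
\item F plays a digit on the right board;
\item S plays a digit on the left board;
\item F may name a number on the left board;
\item S may name a number on the right board.
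\end{enumerate}
When one run has ended, play continues on the other board alone. S wins if the left run $r$ and the right run $r'$ satisfy $v_j(r)\le v_j(r')$. Write $h\le_j h'$ if S has a winning strategy. The next lemma allows us to let $\psi_j$ be the norm associated with $\le_j$.

\begin{lemma}\label{lem:norms}
The games $H_j(h,h')$ are determined, and $\le_j$ is a prewellorder in $\Lambda$. Moreover, $\psi_j(h)$ depends only on the position of $h$ and on its reals $o_n$ for $n<j$.
\end{lemma}

\begin{proof}
By induction on $j$, the payoff is in $\Lambda$. We can regard $H_j$ as a game with F's names as labels, followed by a game with S's names as labels, where moves on a board whose run has ended are ignored. So Lemma \ref{lem:det} gives determinacy, and $\le_j$ is in $\Lambda$. Transitivity follows by composing strategies for S.

Suppose that F has a winning strategy $\tau_k$ in $H_j(h_k,h_{k+1})$ for every $k$. Play on all boards at once. At each step, a strategy as in Lemma \ref{lem:good} supplies the digit on board $0$, and $\tau_k$ supplies the digit on board $k+1$. Then $\tau_k$ decides whether to name a number on board $k$. These moves serve as the moves of S in the neighbouring games. The resulting runs satisfy $\infty>v_j(r_0)>v_j(r_1)>\cdots$, which is impossible. Hence $\le_j$ is reflexive, connected, and well-founded.

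Finally, suppose that two good records have the same position and the same reals $o_n$ for $n<j$. Continue them by the same moves. The coordinates of $v_j$ concern only tags below $j$. Those of types (a) and (b) clearly agree in the two runs, and those of type (c) agree by the induction hypothesis. So the two records are interchangeable in $H_j$.
\end{proof}

\subsection{The limit property}

We approximate a play from $x$ by an infinite chain of boards. To find R's next real, we play the chain out to the end and locate the first new round which survives in the limit. Names are passed down the chain with a delay, so that we can afterwards return to this round and insert the name that Q actually chooses.

\begin{lemma}\label{lem:limit}
Suppose that $x_k\in W_B$ and $x_k\to x$, and that $\psi_j(x_k)$ is eventually constant for every $j$. Then $x\in W_B$.
\end{lemma}

\begin{proof}
A \emph{chain at time $\gamma$} consists of the following data.
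\begin{itemize}
\item For each $k$, a \emph{board} with parameter $x_k$. It carries a record of length $\gamma$ or a run that has already ended. On board $0$, the digits follow a fixed strategy as in Lemma \ref{lem:good}.
\item \emph{Levels} $j_k$ tending to infinity.
\item For each $k$, a partial play of $H_{j_k}$ according to a winning strategy $\sigma_k$ for S, with board $k+1$ on the left and board $k$ on the right. We call it \emph{link $k$}. It need not have started at time $0$.
\end{itemize}
After discarding finitely many $x_k$, the hypothesis gives a chain at time $0$.

\smallskip
\emph{Looking ahead.} Any chain can be played out as follows. At each step, the fixed strategy supplies the digit on board $0$. Given the digit on board $k$ as F's move, $\sigma_k$ supplies the digit on board $k+1$. The strategy $\sigma_k$ also decides whether to name a number on board $k$. If $\sigma_{k+1}$ names $n$ on board $k+1$, then F names $n$ in link $k$ at the first later step $m$ with $m>k$. Otherwise F stays silent.

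Because of the delay, this is a well-defined recursion. Links $k$ and $k+1$ agree about the real and the name on board $k+1$ in every round. We obtain runs $r_k$ with
\[v_{j_k}(r_{k+1})\le v_{j_k}(r_k).\]
By induction on $k$, all their rounds are good. Since $j_k\to\infty$, every coordinate $c_i(r_k)$ is eventually constant.

\smallskip
\emph{The strategy.} We now describe how R should play from $x$. Call this the \emph{real play}. When it has reached position $p$, we have a chain at some time $\gamma$ and an increasing assignment of ordinals $\gamma_n<\gamma$ to the elements $n$ of $D_p$, such that:
\begin{itemize}
\item[($*$)] For $\beta<\gamma$, round $\beta$ has tag $t$ on almost all boards if and only if $t=n+1$ and $\beta=\gamma_n$ for some $n\in D_p$. In that case its value is $a_p(n)$ on almost all boards.
\end{itemize}

Look ahead. Every tag either is absent from almost all $r_k$ or has the same time in almost all $r_k$. The tag $0$ is of the second kind, and by ($*$) its eventual time is at least $\gamma$. Let $t$ be the tag whose eventual time $\gamma^*$ is least among those at least $\gamma$. Write $h_k$, $p_k$, and $o_k$ for $h^t$, $p^t$, and $o^t$ as computed in $r_k$. By ($*$) and the choice of $t$, we have $p_k\to p$. By the coordinates of type (b), the reals $o_k$ converge to some $o$ with $(p,o)\in B$. R plays $o$.

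If the real play now ends, there is nothing more to do. Suppose that Q names $n\notin D_p$. For large $k$ put $h'_k=h_k\conc(n,o_k)$. These are good records, and by the coordinates of type (c), each $\psi_j(h'_k)$ is eventually constant. Choose $k_0>n$ so large that for all $k\ge k_0$:
\begin{itemize}
\item the time of $t$ in $r_k$ is $\gamma^*$;
\item $n\notin D_{p_k}$ and $o_k(n)=o(n)$;
\item $\psi_n(h'_k)=\psi_n(h'_{k_0})$.
\end{itemize}

We define a chain at time $\gamma^*+1$. The links $k<k_0$ keep their levels and strategies. They follow the look-ahead through all rounds before $\gamma^*$, and in round $\gamma^*$ until the digits of step $n$ have been played. As $k_0>n$, F has not yet named anything on board $k_0$ in this round. Let him name $n$ now, and complete the round on the boards $k\le k_0$ by the rules of the look-ahead.

Board $k_0$ now carries a record $\tilde h=h_{k_0}\conc(n,o')$ with $o'(n)=o_{k_0}(n)$. Its rounds are good, since the first $k_0$ links can be played out. It has the same position as $h'_{k_0}$ and differs from it at most in the real attached to $n$. By Lemma \ref{lem:norms},
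\[\psi_n(\tilde h)=\psi_n(h'_{k_0})=\psi_n(h'_{k_0+1}).\]
Put $h'_k$ on board $k$ for every $k>k_0$, and restart all links $k\ge k_0$ with new winning strategies for S. Link $k_0$ gets level $n$. For $k>k_0$, choose levels $j_k\ge n$ tending to infinity with $\psi_{j_k}(h'_{k+1})=\psi_{j_k}(h'_k)$. Put $\gamma_n=\gamma^*$. Then ($*$) holds for $p\conc(n,o(n))$, because no tag has its eventual time in $[\gamma,\gamma^*)$.

\smallskip
\emph{Limit stages of the real play.} Link $k$ is restarted only when Q names a number below $k$, hence only finitely often. After its last restart it follows a single strategy, and the records on the boards only grow. So we can take unions. Given $J$, only finitely many real rounds have a name below $J$, and each of these gives a level below $J$ to only finitely many links. All other restarts assign levels at least $J$. Thus the levels in the union tend to infinity, and we have a chain. Condition ($*$) is clearly preserved.

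This defines a strategy for R under which $(p,o)\in B$ in every round.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scales}]
By Lemma \ref{lem:limit}, the norms $\psi_j$ form a semiscale on the set of reals in $W_B$. Let $A'\in\Lambda$ code their prewellorders. The tree of the semiscale belongs to $L(A',\bR)$, and so does the scale given by its leftmost branches. By Lemma \ref{lem:sharp}, this is a $\Lambda$-scale.

Consider the class of sets $A\in\Lambda$ such that both $A$ and its complement have $\Lambda$-scales. It contains the Borel sets and is closed under complements, countable unions, and continuous preimages. By the previous paragraph and Lemmas \ref{lem:det} and \ref{lem:reduction}, it is closed under $\Game_\ell$ for open $\ell$. So it is all of $\Lambda$.

Given $A\in\Lambda$, let $A'\in\Lambda$ code $A$ and a $\Lambda$-scale on $(A,\bR)^\sharp$. Every set of reals in $L(A,\bR)$ is Suslin in $L(A',\bR)$, and both models satisfy $\dc+\ad$. Theorem \ref{thm:adplus} gives $L(A,\bR)\models\ad^+$. The remaining assertion is part of Lemma \ref{lem:sharp}.
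\end{proof}

\section{A game for comparing tame mice}\label{sec:comparison}

\begin{definition}
Let $W$ be a countable passive premouse of height $\eta$. A \emph{candidate} for $W$ is a countable, sound, tame premouse $M$ such that $M|\eta=W$, $M=Q(M,\eta)$, and some counterexample at $\eta$ is definable over $M$ without belonging to $M$. We write $X_M$ for the first such counterexample in the order of construction. A candidate is \emph{correct} if it has an $\omega_1$-iteration strategy in some inner model of $\ad$ containing all reals.
\end{definition}

\begin{theorem}\label{thm:game}
There is a set $K\in\Lambda$ with the following property. Let $u$ and $v$ code distinct candidates $M$ and $N$ for the same premouse. If $M$ is correct, then $(u,v)\in K$. If $N$ is correct, then $(u,v)\notin K$.
\end{theorem}

We will define a game with open labels and projective payoff, in which Player I defends $M$ and Player II defends $N$. The set $K$ will consist of the pairs for which Player I has a winning strategy.

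Fix $z=(u,v)$, $M$, and $N$. Distinct candidates are not lined up. In any comparison of $M$ and $N$, the ordinal $\eta$ is Woodin in the common part below each index used, so by tameness all critical points exceed $\eta$. By Lemma \ref{lem:facts}(3), \emph{the models $M_\xi$ and $N_\xi$ are never lined up}.

\subsection{Predictions}

A \emph{state} is a countable comparison of $M$ and $N$ with a last stage $\beta$. A comparison extending it is \emph{matched} if
\[Q(M_\lambda,\delta(\lambda))=Q(N_\lambda,\delta(\lambda))\]
at each of its limit stages $\lambda>\beta$. This common $Q$-structure is a proper initial segment of both models, because they are not lined up.

A \emph{prediction for Player I} consists of a matched extension of countable length $\theta$ and a well-founded model $M_\theta$ continuing the tree on $M$. We require that no matched extension of length $\theta+1$ continue these data. Thus Player I predicts that his side survives stage $\theta$ and that the other side cannot match it. Predictions for Player II are defined symmetrically.

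\begin{lemma}\label{lem:predict}
Suppose that $M$ is correct, with strategy $\Sigma$, and that the tree on $M$ in the state follows $\Sigma$. Then Player I has a prediction whose tree on $M$ follows $\Sigma$. The same holds for $N$ and Player II.
\end{lemma}

\begin{proof}
Work in a model of $\ad$ containing $\Sigma$. Continue the comparison, using $\Sigma$ on the side of $M$ and matching branches on the side of $N$, for as long as possible. Matching branches are unique by Lemma \ref{lem:facts}(4). Under $\ad$ we have $\omega_1^{L[Z]}<\omega_1$ for every $Z\subseteq\omega_1$. So by Lemma \ref{lem:facts}(2) the process stops at a countable stage, and it yields a prediction.
\end{proof}

\begin{lemma}\label{lem:deviate}
Suppose that both players make predictions from the same state. Let $\xi$ be largest such that their matched parts have length at least $\xi$ and coincide below $\xi$. Take $M_\xi$ from the prediction of Player I and $N_\xi$ from that of Player II. Then $\xi$ is a limit ordinal, and these models define a new state.

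In every comparison extending the new state, $\delta=\delta(\xi)$ is Woodin in all later common parts. All later critical points exceed $\delta$, and all later nodes lie above $\xi$ in both tree orders.
\end{lemma}

\begin{proof}
Suppose that $\xi$ is a successor, or that it is a limit and $Q(M_\xi,\delta)=Q(N_\xi,\delta)$. Then $M_\xi$ and $N_\xi$ form a matched extension, so neither prediction ends at $\xi$. By Lemma \ref{lem:facts}(4) the predictions also coincide at $\xi$, a contradiction.

So $\xi$ is a limit and the two $Q$-structures differ. They are not lined up. Indeed, the shorter one cannot be the whole of its model, and otherwise the next level would put a counterexample into the longer one. Hence the next disagreement is at an index $\alpha$ such that $\delta$ is Woodin in $M_\xi||\alpha$. As $\alpha$ is a cardinal in the later common parts, $\delta$ remains Woodin in them. The other assertions follow from tameness and normality.
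\end{proof}

We call $\xi$ the \emph{deviation} of the two predictions.

\subsection{The rules}

The initial state is the trivial comparison. In each round, each player plays two reals. The first codes a prediction from the current state, together with an enumeration of each model on his own side. The second is his \emph{speech}, which is prescribed below. The label of the round is the least $n$ at which the two speeches differ. This is an open label function.

The state after round $\rho$ is given by Lemma \ref{lem:deviate}. Write $\xi_\rho$ for the deviation in that round. At a limit round $\lambda$, the trees built so far have length $\beta=\sup_{\rho<\lambda}\xi_\rho$. Each has exactly one cofinal branch, namely the one through the $\xi_\rho$. If the branch on some player's side is ill-founded, that player has broken the rules, and nothing else is required in this round. Otherwise the two branches give the state.

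The first player to break a rule loses. If both first do so in the same round, Player II wins. It remains to prescribe the speeches.

In non-limit rounds, Player I's speech is identically $0$. Player II's speech is the characteristic function of $\{\langle0,0\rangle\}$ in round $0$, and of $\{\langle0,m+1\rangle\}$ in the round following a round with label $m$.

Now consider a limit round $\lambda$ whose state has last stage $\beta$, and put $\kappa=\delta(\beta)$. All later critical points are at least $\kappa$, and all later nodes lie above $\beta$. Moreover $\kappa$ belongs to both $M_\beta$ and $N_\beta$, since they are not lined up.

Player I's prediction \emph{revives} $\kappa$ if the following hold:
\begin{itemize}
\item $\theta$ is a limit, and $\delta=\delta(\theta)$ is Woodin in $M_\theta$;
\item the branch from $\beta$ to $\theta$ does not drop in model;
\item its embedding $i$ satisfies $i(\kappa)>\delta$.
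\end{itemize}
In this case let $(\cT,\cU)$ be the matched part. For $0<\alpha<\delta$, let $e(\alpha,\cdot)$ be the least surjection from $\omega$ onto $\alpha$ in $L[z,\cT,\cU]$. It exists by Lemma \ref{lem:facts}(2). Let $Z$ be the set of triples $(\lh(E),a,X)$ such that $E$ is used in $\cT$, $\crit(E)=\kappa$, $a\in[\nu(E)]^{<\omega}$, and $X\in E_a$. For a tuple $\vec A=(A_1,\dots,A_r)$ of subsets of $[\kappa]^{<\omega}$ in $M_\beta$, expand the premouse $W(\theta)$ to
\[\fA_{\mathrm I}(\vec A)=\big(W(\theta);\,\kappa,\,e,\,Z,\,i(A_1)\cap[\delta]^{<\omega},\dots,i(A_r)\cap[\delta]^{<\omega}\big).\]
Define reviving and $\fA_{\mathrm{II}}(\vec A)$ in the same way from Player II's prediction, using the embedding on the side of $N$. The predicate $Z$ still refers to the tree on $M$.

A number $n=\langle1,m,k,k',\varphi\rangle$ is \emph{active} in round $\lambda$ if:
\begin{itemize}
\item $m$ is the label of a round $\rho<\lambda$, and neither branch from $\xi_\rho$ to $\beta$ drops in model;
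\item the branch embeddings send the $k$th element of $M_{\xi_\rho}$ and the $k'$th element of $N_{\xi_\rho}$, as enumerated in round $\rho$, to the same tuple $(\kappa,A_1,\dots,A_r)$, where $A_s\subseteq[\kappa]^{<\omega}$;
\item $\varphi$ is a sentence in the language of $\fA_{\mathrm I}(\vec A)$.
\end{itemize}
Every such tuple in $M_\beta\cap N_\beta$ is represented in this way, since both models are direct limits.\footnote{Type III premice cause no difficulty. By tameness, these tuples lie in the squashed structure on any side which moves cofinally often below $\beta$.} In particular, there are active numbers.

At inactive $n$, both speeches are $0$. At an active $n$, a player whose prediction revives $\kappa$ must give the truth value, $0$ or $1$, of $\varphi$ in his structure for $\vec A$. If his prediction does not revive $\kappa$, then Player I must say $2$ and Player II must say $3$.

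This completes the rules. The payoff is projective in $z$ and the code of the run, so $K\in\Lambda$.

\subsection{The labels}

We show that a legal round always has a new label.

\begin{lemma}\label{lem:differ}
In a legal limit round, the two speeches differ.
\end{lemma}

\begin{proof}
This is clear unless both predictions revive $\kappa$, so suppose they do. Let $i$ and $j$ be the branch embeddings of Player I and Player II, and let $E^*$ and $F^*$ be the first extenders used along those branches. Both have critical point $\kappa$.

Write $W$ and $\delta$ for the common part and its height in Player I's prediction. Since $E^*$ is applied to all of $M_\beta$, we have $\mathcal P(\kappa)\cap M_\beta=\mathcal P(\kappa)\cap W$. Later models on the side of $N$ have no subsets of $\kappa$ beyond those of $N_\beta$, so this set is contained in $N_\beta$. By symmetry, $M_\beta$, $N_\beta$, and the common parts of both predictions have the same subsets of $\kappa$. Assume toward a contradiction that the speeches agree. Then
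\[\fA_{\mathrm I}(\vec A)\equiv\fA_{\mathrm{II}}(\vec A)\quad\text{for every }\vec A\in M_\beta.\]

Let $\bar\delta$ be the set of ordinals which are definable without parameters in some $\fA_{\mathrm I}(\vec A)$. Because of the function $e$, this set is an ordinal. It exceeds $\kappa$ and is closed under all functions definable in these structures. In particular, it is a limit of cardinals of $W$.

\begin{claim}
$\nu(E^*)<\bar\delta$.
\end{claim}

\begin{proof}
Suppose not. Let $G=E^*\restriction\bar\delta$ and $R=W|\lh(E^*)$. Since $\bar\delta$ is a limit cardinal of $R$, the initial segment condition implies that $G$ has natural length $\bar\delta$. It also implies that the trivial completion of $G$ is on the sequence of the model from which $E^*$ was taken. That model is tame, so it suffices to show that $\bar\delta$ is Woodin in $\Ult(R,G)$.

Let $X\subseteq\bar\delta$ belong to $\Ult(R,G)$. It is represented by some $a\in[\bar\delta]^{<\omega}$ and some function $f\colon[\kappa]^{|a|}\to\mathcal P(\kappa)$ in $R$. Since $G$ is derived from $i$, we have $X=X^*\cap\bar\delta$, where $X^*=i(f)(a)\cap\delta$. If $A\subseteq[\kappa]^{<\omega}$ codes $f$, then $X^*$ is definable over $\fA_{\mathrm I}(A)$ from $a$.

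Now $X^*\in M_\theta$ and $\delta$ is Woodin in $M_\theta$, so some $\mu<\delta$ is $X^*$-strong in $W$. The least such $\mu$ is definable from $a$, so it is below $\bar\delta$. For each $\alpha<\bar\delta$, the least index of an extender witnessing this up to $\alpha$ is definable from $a$ and $\alpha$, so it is below $\bar\delta$ as well. Hence $\mu$ is $X$-strong in $W|\bar\delta$.
\end{proof}

By the claim, $\lh(E^*)<\bar\delta$. Fix a formula $\chi$ defining $\lh(E^*)$ in some $\fA_{\mathrm I}(\vec A)$. For each $B\subseteq[\kappa]^{<\omega}$ in $M_\beta$, the structure $\fA_{\mathrm I}(\vec A,B)$ satisfies the following sentence:
\begin{quote}
The ordinal defined by $\chi$ is the index of an extender $E$ listed in $Z$. For all $a\in[\nu(E)]^{<\omega}$, we have $B\cap[\kappa]^{|a|}\in E_a$ if and only if $a$ belongs to the last predicate.
\end{quote}
Here $B$ is definable as the restriction of the last predicate to $[\kappa]^{<\omega}$. The same sentences hold in the structures $\fA_{\mathrm{II}}(\vec A,B)$. So in Player II's prediction, $\chi$ picks out an extender $E'$ which is used on the side of $M$, has critical point $\kappa$, and agrees with $j$ below $\nu(E')$. But $F^*$ is used on the side of $N$ in that same comparison, and it agrees with $j$ below $\nu(F^*)$. Thus $E'$ and $F^*$ are compatible, contradicting Lemma \ref{lem:facts}(1).
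\end{proof}

\begin{lemma}\label{lem:fresh}
Suppose that all rounds before $\lambda'$ are legal and that $n$ is active in two limit rounds $\lambda<\lambda'$. Then the speeches in round $\lambda$ agree at $n$.
\end{lemma}

\begin{proof}
Let $\beta$, $\kappa$, and $\vec A$ belong to round $\lambda$, and let $\beta'$ and $\kappa'$ belong to round $\lambda'$. The branches from $\beta$ to $\beta'$ do not drop in model, and their embeddings $i'$ and $j'$ satisfy
\[i'(\kappa)=j'(\kappa)=\kappa'\quad\text{and}\quad i'(\vec A)=j'(\vec A).\]
Put $\xi=\xi_\lambda$ and $\delta=\delta(\xi)<\kappa'$. By Lemma \ref{lem:deviate}, both branches pass through $\xi$ and use only critical points above $\delta$ from there on. So the embeddings $i$ and $j$ from stage $\beta$ to stage $\xi$ send $\kappa$ above $\delta$, and
\[i(A_s)\cap[\delta]^{<\omega}=j(A_s)\cap[\delta]^{<\omega}\quad\text{for all }s.\]

As $\kappa$ is the critical point of $i'$, it is a cardinal of $M_\beta$. Hence $\kappa'$ is a cardinal of $M_{\beta'}$. Since $\delta$ is Woodin in $W(\beta')=M_{\beta'}|\kappa'$, it is Woodin in $M_{\beta'}$, and therefore in $M_\xi$. At a matched limit stage the $Q$-structure is a proper initial segment. So $\xi$ is the last stage of Player I's prediction, and this prediction revives $\kappa$. The same holds for Player II.

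The two predictions therefore have the same matched part. Consequently $\fA_{\mathrm I}(\vec A)=\fA_{\mathrm{II}}(\vec A)$, and the speeches agree at $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:game}]
Suppose that all rounds up to and including $\rho$ are legal. We claim that round $\rho$ has a new label. For non-limit $\rho$ this follows by induction from the form of the speeches. For limit $\rho$, the label exists by Lemma \ref{lem:differ}, and it is active in round $\rho$. It is not the label of an earlier limit round, since it would have been active there, contradicting Lemma \ref{lem:fresh}. It differs from the labels of non-limit rounds in its first component.

The game stops, so in every run some player breaks a rule. Suppose that $M$ is correct, with strategy $\Sigma$. Let Player I always make the prediction from Lemma \ref{lem:predict}, together with the speech it prescribes. As long as the earlier rounds are legal, the tree on $M$ follows $\Sigma$. In particular, its branch at a limit round is well-founded. So Player II breaks a rule strictly before Player I does, and Player I wins. The same argument shows that Player II wins if $N$ is correct.
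\end{proof}

\section{A non-tame mouse}\label{sec:nontame}

The last step follows the pattern of the mouse capturing arguments of Woodin and Steel; see \cite{St16}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S$ be the set of pairs $(w,k)$ such that $w$ codes a passive premouse $W$ and there is a code $u$ of a candidate $Q$ for $W$ with the following properties:
\begin{itemize}
\item $(u,v)\in K$ for all codes $v$ of other candidates for $W$;
\item $k$ represents, via $w$, an element of $X_Q$.
\end{itemize}
Then $S\in\Lambda$. If $W$ has a correct candidate $Q$, then by Theorem \ref{thm:game} it is the only candidate with a code satisfying the first condition. So in that case $\{k:(w,k)\in S\}$ codes $X_Q$.

By Theorem \ref{thm:scales}, there is $A\in\Lambda$ such that $L(A,\bR)\models\ad^+$ and $S$ is Suslin and co-Suslin in $L(A,\bR)$. Apply Theorem \ref{thm:capture} there to obtain $N$, $\delta$, $T_0$, and $T_1$ with $x\in N$. Let $P$ be as in Theorem \ref{thm:ms}. The initial segments of $P$ are $\omega_1$-iterable in $L(A,\bR)$, and hence in $V$.

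\begin{claim}
$P$ is not tame.
\end{claim}

\begin{proof}
Suppose it is. Work in $N$ and fix a large $\theta$. For unboundedly many cardinals $\eta<\delta$ there is an elementary $\pi\colon\bar N\to V_\theta^N$ such that $\bar N$ is transitive, $V_\eta^N\subseteq\bar N$, $\crit(\pi)=\eta$, $\pi(\eta)=\delta$, and $P$, $T_0$, and $T_1$ are in the range of $\pi$. Then $\pi(P|\eta)=P$. Write $\bar T_0$ and $\bar T_1$ for the preimages of the trees.

We show that every such $\eta$ is Woodin in $P$. Otherwise $Q=Q(P,\eta)$ is a correct candidate for $P|\eta$. Let $g\subseteq\Col(\omega,\eta)$ be $N$-generic, and let $w\in\bar N[g]$ code $P|\eta$. The trees $\bar T_0$ and $\bar T_1$ project to complements in $\bar N[g]$, and $p[\bar T_s]\subseteq p[T_s]$ for $s=0,1$. So $\bar N[g]$ can compute $\{k:(w,k)\in S\}$, and thus $X_Q\in\bar N[g]$. Applying this to two mutually generic filters gives $X_Q\in\bar N$.

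All proper initial segments of $X_Q$ belong to $P|\eta$, since $\eta$ is a cardinal of $P$. By the last assertion of Theorem \ref{thm:ms} and the elementarity of $\pi$, some $\mu<\eta$ is $X_Q$-strong in $P|\eta$. But $X_Q$ is a counterexample, a contradiction.

So the Woodin cardinals of $P$ are cofinal in $\delta$. By Theorem \ref{thm:ms}, some $\mu<\delta$ is the critical point of extenders on the sequence of $P$ of arbitrarily large strength. One of these overlaps a Woodin cardinal, contradicting tameness.
\end{proof}

Let $M$ be the least non-tame initial segment of $P$. It is active, and its top extender $E$ satisfies $\crit(E)\le\delta^*$ for some $\delta^*$ which is Woodin in $M$. We cannot have $\crit(E)=\delta^*$. For then $\delta^*$ would be a limit of Woodin cardinals by reflection, and a proper initial segment of $M$ would be non-tame. By coherence, $M\subseteq\Ult(M,E)$. So $M$, $E$, and $\delta^*$ are as required.
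\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:zfc}]
Let $M$, $E$, and $\delta$ be as in Theorem \ref{thm:main}, and put $\kappa=\crit(E)$. Iterate $E$ and its images through the ordinals. The model left behind is a proper class model of $\zfc$ containing $x$, with the same subsets of $\delta$ as $M$. So $\delta$ is Woodin in it. By the initial segment condition, the restrictions of $E$ to ordinals below $\delta$ witness that $\kappa$ is ${<}\delta$-strong. Finally, $\Ult(M,E)$ has a Woodin cardinal between $\kappa$ and the image of $\kappa$, so $\kappa$ is a limit of Woodin cardinals.
\end{proof}

We used $\ccd$ only in Lemma \ref{lem:det}, and there only for total label functions and for payoff sets which are Borel relative to the set of codes. Partial label functions and the higher levels of the difference hierarchy thus remain available for an attempt to turn the predicate $E$ of Theorem \ref{thm:main} into an element of a model of $\zfc$.

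\end{document}
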